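\documentclass[10pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\CC{{\mathbf C}}
\newcommand\RR{{\mathbf R}}
\newcommand\NN{{\mathbf N}}
\newcommand\PP{{\mathbf P}}
\newcommand\m{{\mathbf m}}
\newcommand\n{{\mathbf n}}
\newcommand\bq{{\mathbf q}}
\newcommand\cO{\mathcal O}
\newcommand\cN{\mathcal N}
\newcommand\cT{\mathcal T}
\newcommand\cB{\mathcal B}
\newcommand\gom{\Gamma_\Omega}
\newcommand\qo{q_\Omega}
\newcommand\rpr{\RR_+^r}
\newcommand\spr[1]{\langle#1\rangle}
\newcommand\FK[3]{{}_2\mathcal F_1\Big(\begin{matrix}#1\\#2\end{matrix}\Big|#3\Big)}
\newcommand\FKo[3]{{}_2\mathcal F^\Omega_1\Big(\begin{matrix}#1\\#2\end{matrix}\Big|#3\Big)}
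\allowdisplaybreaks[4]

\begin{document}

\title[Hypergeometric nearly holomorphic kernels]{Hypergeometric formulas for nearly holomorphic
and polyanalytic Bergman kernels on bounded symmetric domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 32M15; Secondary 33C52, 46E22}
\keywords{Nearly holomorphic functions, polyanalytic functions, Bergman kernel, Jack polynomials}

\begin{abstract}
Engli\v s, Youssfi and Zhang expressed the weighted Bergman kernels of nearly holomorphic functions
of order $m$ on a bounded symmetric domain as sums of spherical functions. They conjectured that for
large $m$ the sum is a single Faraut-Koranyi hypergeometric function. We prove this for all domains
and all weights, after correcting a parameter; without the correction the statement fails unless
$r=1$ or $a=2$. The result follows from a closed formula for the kernels of an invariant family of
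polyanalytic spaces, valid for every order and weight. We also show that the conjectured range of
$m$ is exact: in rank at least two and for $m\ge3$, there is no formula of this type outside it,
and the number of hypergeometric series needed there is unbounded. The companion conjecture for
compact Hermitian symmetric spaces is proved as stated.
\end{abstract}

\maketitle

\section{Introduction}
Consider an irreducible bounded symmetric domain $\Omega\subset\CC^d$, realized in the manner of
Harish-Chandra, with rank $r$, characteristic multiplicities $a,b$, genus $p$ and Jordan triple
determinant $h(z,w)$. For $\nu>p-1$ put $d\mu_\nu(z)=h(z,z)^{\nu-p}\,dz$. The holomorphic functions
in $L^2(\Omega,d\mu_\nu)$ have the reproducing kernel $c_\nu h(z,w)^{-\nu}$, where
$c_\nu=1/\mu_\nu(\Omega)$. Following Shimura \cite{Shi}, a function is \emph{nearly holomorphic of
order $m$} if it is a polynomial of degree $<m$, with holomorphic coefficients, in the derivatives
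$\partial_j\log h(z,z)$. Let $\cN^m_\nu$ be the space of such functions in $L^2(\Omega,d\mu_\nu)$,
and $N^m_\nu$ its reproducing kernel.

Building on \cite{Zh}, Engli\v s, Youssfi and Zhang \cite[Theorem 11]{EYZ} proved that
$N^m_\nu(\cdot,0)$ is a linear combination of spherical functions, one for each signature in
\begin{equation}\label{Lam}
\Lambda:=\{\m:\ |\m|<m,\ m_1\le q\}.
\end{equation}
Here $q=q(\nu)$ is the integer determined by
\begin{equation}\label{qnu}
q<\tfrac{\nu-p+1}2\le q+1 .
\end{equation}
(We quote \cite{EYZ} with the numbering and wording of the arXiv version of March 2023.)
The spaces $\cN^m_\nu$ stop growing once $m\ge rq+1$; we call this the \emph{stable range}.
On the basis of computations in ranks two and three, it is conjectured in \cite[Conjecture 14]{EYZ}
that in this range the sum is one hypergeometric function of Faraut and Koranyi \cite{FK}.
For the ball this follows from the formula for the polyanalytic kernel in \cite{You}
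(see also \cite{LMR}, and \cite{Ko} for the disc). We know of no earlier proof in higher rank.

We show (Theorem \ref{stable}) that for every $\Omega$, every $\nu>p-1$ and $m\ge rq+1$,
\begin{equation}\label{main}
N^m_\nu(z,0)=\delta_q\,c_{\nu-q}\,h(z,z)^{-q}\,\FKo{-q,\ \nu-q}pz,
\end{equation}
with the explicit constant $\delta_q$ of \eqref{delta}. The conjectured formula is \eqref{main}
with $\nu$ replaced on the right by $\nu-(r-1)(a-2)$. It is thus true for $r=1$ and for $a=2$,
and needs this correction on all other domains.

Behind \eqref{main} is a formula in which $q$ and $\nu$ are unrelated. Let $\cT^q$ be the space of
functions that are polyanalytic of order $q+1$ in the direction of every minimal tripotent.
For all $q\in\NN=\{0,1,\dots\}$ and $\nu>p-1$, the kernel of $\cT^q\cap L^2(\Omega,d\mu_\nu)$ is
(Theorem \ref{poly})
\begin{equation}\label{mainT}
T^q_\nu(z,w)=\delta_q\,c_{\nu+q}\,\frac{h(w,z)^q}{h(z,w)^{\nu+q}}\,\FKo{-q,\ \nu+q}p{\phi_wz},
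\end{equation}
where $\phi_w$ is the geodesic symmetry exchanging $w$ and $0$. For $r=1$ this is the formula
of \cite{You}.

One would like to have something like \eqref{main} for all $m$, and we prove that this is
impossible. For $r\ge2$ and $m\ge3$, the function $N^m_\nu(z,0)$ is a multiple of a power of
$h(z,z)$ times a ${}_2\mathcal F^\Omega_1$ \emph{if and only if} $m\ge rq+1$ (Theorem \ref{sharp}).
Moreover, in the variables used in the conjecture, at least $\lceil m/2\rceil$ hypergeometric
series are needed when $m\le q+1$, whatever their orders (Theorem \ref{length}). Only the case
$r=m=2$ was examined in \cite{EYZ}.

Our proof of \eqref{mainT} uses a Rodrigues formula. For matrix argument such formulas go back
to Herz \cite{He}; we work with Dunkl operators, so that $a>0$ and $b>-1$ may be arbitrary real
numbers. The resulting identity can be read as a connection formula between multivariable Jacobi
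polynomials with different parameters. General formulas of that kind were found by Rains \cite{Ra}
for Koornwinder polynomials, and we expect that ours can also be obtained from his in a limit.

Section 2 collects the known facts that we use. Section 3 evaluates the basic integral, and
Section 4 derives \eqref{main} and \eqref{mainT}. Section 5 deals with the orders below the stable
range, and Section 6 with the compact duals.

\section{Prerequisites on Jack polynomials and Dunkl operators}
Let $r\ge1$, $a>0$, $b>-1$, and put
$$ \theta=\tfrac a2,\qquad \qo=(r-1)\theta+1,\qquad \tfrac dr=b+\qo,\qquad p=b+2\qo . $$
Signatures are integer $r$-tuples $\m$ with $m_1\ge\dots\ge m_r\ge0$, and $\n\subseteq\m$ means
$n_j\le m_j$ for all $j$. We write $\bq=(q,\dots,q)$,
$$ (\alpha)_\m=\prod_{j=1}^r(\alpha-(j-1)\theta)_{m_j},\qquad
 \gom(\alpha)=\prod_{j=1}^r\Gamma(\alpha-(j-1)\theta), $$
and
\begin{equation}\label{delta}
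c_\nu=\frac{\gom(\nu)}{\pi^d\,\gom(\nu-\frac dr)},\qquad
\delta_q=\frac{(p)_\bq}{(\qo)_\bq}=\frac{\gom(p+q)\gom(\qo)}{\gom(p)\gom(\qo+q)} .
\end{equation}
For $t=(t_1,\dots,t_r)$ we abbreviate $t^s=\prod_jt_j^s$, $(1\pm t)^s=\prod_j(1\pm t_j)^s$ and
$\omega(t)=\prod_{i<j}|t_i-t_j|^a$; quotients such as $\frac t{1-t}$ are taken coordinatewise.
On $[0,1]^r$ and on $\rpr$, respectively, let
$$ d\sigma_\kappa(t)=c_\Omega\,t^b(1-t)^\kappa\omega(t)\,dt,\qquad
 d\rho_\nu(x)=c_\Omega\,x^b(1+x)^{-\nu}\omega(x)\,dx, $$
where $c_\Omega=\pi^d\Gamma(\theta+1)^r/(\gom(r\theta+1)\gom(\frac dr))$.
Selberg's integral \cite{FW} says that
\begin{equation}\label{selberg}
\sigma_\kappa([0,1]^r)=1/c_{\kappa+p},\qquad \kappa>-1.
\end{equation}
The substitution $x=\frac t{1-t}$ turns $d\rho_\nu(x)$ into $d\sigma_{\nu-p}(t)$.

Let $\phi_\m$ be the Jack polynomial with parameter $2/a$, normalized by $\phi_\m(1,\dots,1)=1$,
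and let $K_\m$ be its positive multiple for which $\sum_\m K_\m(t)=e^{t_1+\dots+t_r}$.
The $\phi_\m$ with $m_1\le q$ form a basis of
$$ \cB^q:=\{\text{symmetric polynomials of degree $\le q$ in each variable}\}. $$
Assuming, as we always do, that $(\gamma)_\m\ne0$ for all $\m$, set
$$ \FK{\alpha,\beta}\gamma t=\sum_\m\frac{(\alpha)_\m(\beta)_\m}{(\gamma)_\m}K_\m(t); $$
the series ${}_k\mathcal F_l$ are defined likewise. For $\alpha=-q$ this is an element of $\cB^q$.
At $t=(t_1,0,\dots,0)$ it reduces to the Gauss function ${}_2F_1(\alpha,\beta;\gamma;t_1)$.
We need the binomial theorem and the transformations of Kummer and Euler \cite{Yan}:
\begin{gather}
(1-t)^{-\alpha}=\sum_\m(\alpha)_\m K_\m(t),\label{binom}\\
\begin{aligned}
\FK{\alpha,\beta}\gamma t&=(1-t)^{-\alpha}\FK{\alpha,\gamma-\beta}\gamma{\frac t{t-1}}\\
&=(1-t)^{\gamma-\alpha-\beta}\FK{\gamma-\alpha,\gamma-\beta}\gamma t .
\end{aligned}\label{euler}
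\end{gather}

Now let $r,a,b$ come from a domain $\Omega$, and let $K$ be the stabilizer of $0$ in the identity
component of its automorphism group. Each $z\in\Omega$ has a polar decomposition $z=k\sqrt t\,e$,
with $k\in K$ and $\sqrt t\,e=\sum_j\sqrt{t_j}\,e_j$ for a fixed Jordan frame $e_1,\dots,e_r$.
Then $h(z,z)=\prod_j(1-t_j)$, and on $K$-invariant functions $d\mu_\nu(z)$ becomes
$d\sigma_{\nu-p}(t)$. By definition ${}_2\mathcal F^\Omega_1(z)={}_2\mathcal F_1(t)$.
The holomorphic polynomials split into inequivalent irreducible $K$-modules $\PP_\m$. Their Fock
reproducing kernels satisfy $K_\m(z,z)=K_\m(t)$ and
$h(z,w)^{-\alpha}=\sum_\m(\alpha)_\m K_\m(z,w)$ \cite{FK}. Also
\begin{equation}\label{htrans}
h(\phi_wu,\phi_wz)=\frac{h(w,w)h(u,z)}{h(u,w)h(w,z)},\qquad
d\mu_\nu(\phi_wz)=\frac{h(w,w)^\nu}{|h(z,w)|^{2\nu}}\,d\mu_\nu(z).
\end{equation}
From \cite[Proposition 2, Theorem 6, Corollary 9]{EYZ} we take the reduction
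\begin{equation}\label{reduce}
N^m_\nu(z,w)=h(z,w)^{-\nu}N^m_\nu(\phi_wz,0),\qquad
N^m_\nu(k\sqrt t\,e,0)=S^m_\nu(\tfrac t{1-t},0),
\end{equation}
where $S^m_\nu$ is the reproducing kernel of
$\operatorname{span}\{\phi_\m:\m\in\Lambda\}\subset L^2(\rpr,d\rho_\nu)$, with $\Lambda$ as in
\eqref{Lam} and $q=q(\nu)$.

Finally, let $s_{ij}$ exchange $t_i$ and $t_j$, and put
$$ \nabla_j=\partial_j+\theta\sum_{i\ne j}\frac{1-s_{ij}}{t_j-t_i},\qquad
 Y_j=t_j\nabla_j+\theta\sum_{i>j}s_{ij},\qquad \square=\nabla_1\cdots\nabla_r . $$
The Dunkl operators $\nabla_j$ commute with each other. The polynomial $\phi_\m$ is a linear
combination of joint eigenfunctions of the Cherednik operators $Y_1,\dots,Y_r$, on each of which
the eigenvalues are the numbers $m_j+(r-j)\theta$ in some order; see e.g.\ \cite[Section 3]{BR}.
The next lemma is well known; we include the short proof.

\begin{lemma}\label{dunkl}
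{\rm(a)} On $(0,1)^r$, for any $s\in\CC$,
$$ \square(t^s\phi_\m)=\prod_{j=1}^r\big(s+m_j+(r-j)\theta\big)\,t^{s-1}\phi_\m . $$
This may be applied term by term to $t^sf$, for $f$ symmetric and holomorphic on the unit polydisc.

{\rm(b)} Let $u,v$ each be a polynomial times a function $t^s(1-t)^{s'}$. If the two exponents $s$,
as well as the two exponents $s'$, have sum $>1$, then
$$ \int_{[0,1]^r}(\nabla_ju)\,v\,\omega\,dt=-\int_{[0,1]^r}u\,(\nabla_jv)\,\omega\,dt . $$
\end{lemma}

\begin{proof}
(a) A direct computation gives $Y_j(t_{j+1}\cdots t_rg)=t_j\cdots t_r\nabla_jg$. Hence
$t_1\cdots t_r\,\square=Y_1\cdots Y_r$. Also $Y_j(t^sf)=t^s(Y_j+s)f$, so
$t^{1-s}\square(t^sf)=(Y_1+s)\cdots(Y_r+s)f$. The last operator acts on $\phi_\m$ by the stated
scalar, and it acts on convergent power series degree by degree.

(b) The function $(s_{ij}u)v+u(s_{ij}v)$ is $s_{ij}$-invariant, so its integral against
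$\omega/(t_j-t_i)$ vanishes. The difference of the two sides is therefore
$\int\partial_j(uv\omega)\,dt=0$.
\end{proof}

\section{An integral of Selberg type}
In this section $a>0$ and $b>-1$ are arbitrary.

\begin{proposition}\label{integral}
Let $q\in\NN$, $\kappa>-1$, $\eta\ge0$ and $\gamma=\frac dr+\eta$. For every signature $\m$,
$$ \int\phi_\m(t)\,\FK{-q,\ \gamma+\kappa+q}\gamma t\,d\sigma_\kappa(t)
 =\frac{\prod_{j=1}^r\big(\eta-m_j-(r-j)\theta\big)_q}{(\gamma)_\bq}
 \int\phi_\m\,d\sigma_{\kappa+q}. $$
\end{proposition}

\begin{proof}
Cancel the common factor $c_\Omega$. For fixed $\eta$, both sides are then holomorphic in
$(b,\kappa)$ for $\operatorname{Re}b,\operatorname{Re}\kappa>-1$. So we may assume that
$b,\kappa>rq+1$.

Put $g=t^{b+\eta+q}(1-t)^{\kappa+q}$. By Lemma \ref{dunkl}(a), applied $q$ times,
$$ \square^q(t^{b+\eta+q}K_\n)=\prod_j(\gamma+n_j-(j-1)\theta)_q\;t^{b+\eta}K_\n
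 =(\gamma)_\bq\frac{(\gamma+q)_\n}{(\gamma)_\n}\,t^{b+\eta}K_\n . $$
Expanding $(1-t)^{\kappa+q}$ by \eqref{binom} and using \eqref{euler}, we get the Rodrigues formula
\begin{align*}
\square^qg&=(\gamma)_\bq\,t^{b+\eta}\,\FK{-\kappa-q,\ \gamma+q}\gamma t\\
&=(\gamma)_\bq\,t^{b+\eta}(1-t)^\kappa\,\FK{-q,\ \gamma+\kappa+q}\gamma t .
\end{align*}
Thus the left-hand side of the assertion is
$(\gamma)_\bq^{-1}\int(\square^qg)\,t^{-\eta}\phi_\m\,\omega\,dt$. Each $\nabla_j$ lowers the
exponents of $t$ and of $1-t$ by at most one, so Lemma \ref{dunkl}(b) can be used $rq$ times to
move $\square^q$ to the other factor. By Lemma \ref{dunkl}(a) again,
$$ (-1)^{rq}\square^q(t^{-\eta}\phi_\m)
 =\prod_j\big(\eta-m_j-(r-j)\theta\big)_q\;t^{-\eta-q}\phi_\m . $$
Since $g\,t^{-\eta-q}=t^b(1-t)^{\kappa+q}$, the assertion follows.
\end{proof}

\begin{theorem}\label{cube}
For $q\in\NN$ and $\kappa>-1$, the reproducing kernel at the origin of
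$\cB^q\subset L^2([0,1]^r,d\sigma_\kappa)$ is
$$ \delta_q\,c_{p+\kappa+q}\;\FK{-q,\ p+\kappa+q}pt . $$
\end{theorem}

\begin{proof}
This function is real and lies in $\cB^q$. Take $\eta=\qo$ in Proposition \ref{integral}, so that
$\gamma=p$. The product in the numerator becomes $\prod_j(1+(j-1)\theta-m_j)_q$. Its first factor
$(1-m_1)_q$ vanishes for $1\le m_1\le q$. For $\m=0$ the product equals $(\qo)_\bq$, and by
\eqref{selberg} the integral is $1/(\delta_qc_{p+\kappa+q})$. So the function reproduces
$\phi_\m(0)$ whenever $m_1\le q$.
\end{proof}

\begin{corollary}\label{orthant}
For $q\in\NN$ and $\nu>p-1+2q$, the reproducing kernel at the origin of
$\cB^q\subset L^2(\rpr,d\rho_\nu)$ is
$$ \delta_q\,c_{\nu-q}\;\FK{-q,\ p+q-\nu}p{-x}. $$
\end{corollary}

\begin{proof}
The map $f(x)\mapsto(1-t)^qf(\frac t{1-t})$ is a bijection of $\cB^q$ onto itself. It preserves
the value at $0$ and is isometric from $L^2(d\rho_\nu)$ to $L^2(d\sigma_{\nu-p-2q})$. Apply
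Theorem \ref{cube} with $\kappa=\nu-p-2q$, and then the first formula in \eqref{euler}.
\end{proof}

\section{Polyanalytic and nearly holomorphic kernels}
From now on $r,a,b$ come from a domain $\Omega$. Put $\PP^q=\bigoplus_{m_1\le q}\PP_\m$, and define
$$ \cT^q=\operatorname{span}\{f\overline g:\ f\in\cO(\Omega),\ g\in\PP^q\},\qquad
 \cT^q_\nu=\cT^q\cap L^2(\Omega,d\mu_\nu). $$
Since $(-q)_\m\ne0$ exactly when $m_1\le q$, the expansion of $h^q$ shows that
\begin{equation}\label{span}
\PP^q=\operatorname{span}\{h(\cdot,u)^q:\ u\in\Omega\}.
\end{equation}
Elements of $\cT^q$ are polynomials of degree $\le rq$ in $\overline z$ with holomorphic
coefficients, hence polyharmonic of order $rq+1$. Convergence in $L^2$ therefore implies locally
uniform convergence of all derivatives, and so of the coefficients. Thus $\cT^q_\nu$ is a Hilbert
space with a reproducing kernel $T^q_\nu$.

\begin{remark}
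The space $\cT^q$ consists of the smooth $F$ with $\overline\partial_v^{\,q+1}F=0$ for all minimal
tripotents $v$. Indeed, the minimal tripotents span $\CC^d$, so such an $F$ is a finite sum
$\sum f_j\overline{g_j}$ with polynomials $g_j$ and linearly independent holomorphic $f_j$.
The condition then says that $\partial_v^{q+1}g_j=0$. The polynomials with this property form a
$K$-module. It contains \eqref{span}, because $h(\cdot,u)$ is affine in the direction $v$
\cite{Lo}. It contains no $\PP_\m$ with $m_1>q$, because the conical polynomial in $\PP_\m$ takes
the value $s^{m_1}$ at $se_1+e_2+\dots+e_r$.
\end{remark}

\begin{theorem}\label{poly}
For all $q\in\NN$ and $\nu>p-1$, the kernel $T^q_\nu$ is given by \eqref{mainT}.
\end{theorem}

\begin{proof}
Let $T_0(z)$ be the right-hand side of \eqref{mainT} for $w=0$. It is a real linear combination of
the $K_\m(z,z)$ with $m_1\le q$, so $T_0\in\cT^q_\nu$. For $f\in\cO(\Omega)$ and $g\in\PP_\m$,
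Schur's orthogonality relations show that the $K$-average of $f\overline g$ is a multiple of
$K_\m(z,z)$. Hence the $K$-average $F^\natural$ of any $F\in\cT^q_\nu$ lies in $\cB^q$ as a function
of $t$. By Theorem \ref{cube} with $\kappa=\nu-p$,
$$ \spr{F,T_0}=\spr{F^\natural,T_0}=F^\natural(0)=F(0). $$
For $w\in\Omega$ define
$$ U_wF(z)=h(w,w)^{\nu/2}\,\frac{h(w,z)^q}{h(z,w)^{\nu+q}}\,F(\phi_wz). $$
As $|h(w,z)|=|h(z,w)|$, \eqref{htrans} shows that $U_w$ is a unitary involution of
$L^2(\Omega,d\mu_\nu)$. It also shows that $U_w$ maps $f(z)h(\phi_wu,z)^q$, with $f$ holomorphic,
to a holomorphic multiple of $h(u,z)^q$. By \eqref{span}, $U_w$ preserves $\cT^q_\nu$. Therefore
$$ F(w)=h(w,w)^{-\nu/2}\,U_wF(0)=\spr{F,\ h(w,w)^{-\nu/2}U_wT_0}, $$
which is \eqref{mainT}.
\end{proof}

\begin{theorem}\label{stable}
Let $\nu>p-1$, $q=q(\nu)$ and $m\ge rq+1$. Then
\begin{equation}\label{Sform}
S^m_\nu(x,0)=\delta_q\,c_{\nu-q}\;\FK{-q,\ p+q-\nu}p{-x},
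\end{equation}
formula \eqref{main} holds, and
$$ N^m_\nu(z,w)=h(z,z)^{-q}h(w,w)^{-q}\,T^q_{\nu-2q}(z,w). $$
In particular $\cN^m_\nu=h(z,z)^{-q}\,\cT^q_{\nu-2q}$.
\end{theorem}

\begin{proof}
In the stable range $\Lambda=\{\m:m_1\le q\}$, so \eqref{Sform} is Corollary \ref{orthant}.
Then \eqref{main} follows from \eqref{reduce} and \eqref{euler}. The formula for $N^m_\nu(z,w)$
follows from \eqref{reduce}, Theorem \ref{poly} and
$h(\phi_wz,\phi_wz)=h(z,z)h(w,w)/|h(z,w)|^2$. A Hilbert space of functions is determined by its
reproducing kernel, which gives the last claim.
\end{proof}

Together with \cite[Theorem 11]{EYZ}, \eqref{main} evaluates the sum of the spherical functions of
all the relative discrete series in $L^2(\Omega,d\mu_\nu)$, weighted by their Plancherel masses.

\begin{remark}
Conjecture 14 of \cite{EYZ} asserts that $S^m_\nu(x,0)$ equals
$$ \frac{\delta_q\,\gom(\nu-p-q+2r+b)}{\pi^d\,\gom(\nu-p-q+2r-\qo)}\;
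 \FK{-q,\ -b-\nu+2p+q-2r}p{-x}. $$
This is the right-hand side of \eqref{Sform} with $\nu$ replaced by
$\nu-p+b+2r=\nu-(r-1)(a-2)$. If $(r-1)(a-2)\ne0$ and $q\ge1$, the two polynomials are not
proportional, as their terms of degree $\le1$ show. The discrepancy is visible even in the
holomorphic case. For symmetric $2\times2$ matrices, $\nu=3$ and $m=1$, the conjectured value is
$15/\pi^3$, whereas $c_3=3/\pi^3$.
\end{remark}

\section{Kernels below the stable range}
Throughout this section $\nu>p-1$ and $q=q(\nu)$. We need some information on the orthogonal
polynomials for $d\rho_\nu$. Let
$$ L=\sum_i\Big(x_i(1+x_i)\partial_i^2+\big(b+1+(b+2-\nu)x_i\big)\partial_i\Big)
 +a\sum_{i\ne j}\frac{x_i(1+x_i)}{x_i-x_j}\,\partial_i . $$
By \cite[(2.13)]{BF}, with $\epsilon_i$ the $i$-th unit vector,
\begin{equation}\label{Lphi}
L\phi_\m=E_\m\phi_\m+\sum_i\ell_i(\m)\,\phi_{\m-\epsilon_i},
\end{equation}
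where the sum is over those $i$ for which $\m-\epsilon_i$ is a signature, and
\begin{gather*}
E_\m=\sum_im_i\big(m_i+b+1-\nu+(r-i)a\big),\\
\ell_i(\m)=\binom{\m}{\m-\epsilon_i}\big(m_i+b+(r-i)\theta\big).
\end{gather*}
These generalized binomial coefficients are positive \cite{Ka}, so $\ell_i(\m)>0$.
If $\nu$ is given a value $<1$ instead, the eigenfunctions of $L$ of the form
$\sum_{\n\subseteq\m}c_\n\phi_\n$, $c_\m\neq0$, with eigenvalue $E_\m$, are the multivariable Jacobi
polynomials in $t=-x$. They form an orthogonal basis of the symmetric polynomials with respect to
$d\sigma_{-\nu}$; see \cite{La}, \cite{BO}, or \cite[(2.11c), (2.17)]{BF}. We transfer this to our
range of $\nu$.

\begin{lemma}\label{jacobi}
For $m_1\le q$ there is a unique polynomial
$\Phi_\m(x)=\sum_{\n\subseteq\m}c_{\m\n}\phi_\n(-x)$ with $L\Phi_\m=E_\m\Phi_\m$ and
$\Phi_\m(0)=1$. All $c_{\m\n}$, $\n\subseteq\m$, are positive. The $\Phi_\m$ are orthogonal in
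$L^2(\rpr,d\rho_\nu)$, and
\begin{equation}\label{rect}
\Phi_\bq(x)=\FK{-q,\ p-\qo+q-\nu}{p-\qo}{-x}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $q$, and let $\nu$ vary in the half-lines $I_-=(-\infty,1)$ and $I_+=(p-1+2q,\infty)$.
By \eqref{Lphi} the eigenvalue equation reads
\begin{equation}\label{rec}
(E_\n-E_\m)\,c_{\m\n}=\sum_i\ell_i(\n+\epsilon_i)\,c_{\m,\n+\epsilon_i}.
\end{equation}
For $n_i<q$, the number $E_{\n+\epsilon_i}-E_\n=2n_i+b+2-\nu+(r-i)a$ is negative on $I_+$ and
positive on $I_-$. So \eqref{rec} determines all $c_{\m\n}$ from $c_{\m\m}\neq0$. They have the
same sign on $I_+$, and on $I_-$ their signs alternate with $|\n|$. In both cases we can normalize
by $c_{\m0}=1$. The coefficients are then rational functions of $\nu$ without poles on
$I_-\cup I_+$.

For $f\in\cB^{2q}$ let $M_\nu(f)$ be the mean of $f(x)$ with respect to $d\rho_\nu$ if $\nu\in I_+$,
and the mean of $f(-t)$ with respect to $d\sigma_{-\nu}$ if $\nu\in I_-$. We claim that
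$M_\nu(Lf)=0$. On $I_-$ this holds because the nonconstant Jacobi polynomials are orthogonal
to~$1$. On $I_+$, let $\varrho$ be the density of $d\rho_\nu$, so that
$\varrho\,Lf=\sum_i\partial_i(x_i(1+x_i)\varrho\,\partial_if)$. Take $\chi\in C_c^\infty(\RR^r)$
equal to $1$ near $0$, and put $\chi_R(x)=\chi(x/R)$. Then
$$ \int\chi_R\,Lf\,d\rho_\nu=-\sum_i\int(x_i\partial_i\chi_R)\,(1+x_i)\partial_if\,d\rho_\nu . $$
Polynomials of degree $\le2q$ in each variable are $\rho_\nu$-integrable, while
$x_i\partial_i\chi_R$ tends boundedly to $0$ as $R\to\infty$. This proves the claim.

For $0<n_1\le2q$ we have $E_\n<0$ on $I_+$ and $E_\n>0$ on $I_-$. By the claim and \eqref{Lphi},
$M_\nu(\phi_\n)$ is therefore given on $I_-\cup I_+$ by one rational function of $\nu$. The same is
then true of $M_\nu(\Phi_\m\Phi_{\m'})$. For $\m\ne\m'$ this function vanishes on $I_-$, hence
on~$I_+$.

It likewise suffices to prove \eqref{rect} on $I_-$. Take $\eta=0$ and $\kappa=-\nu$ in Proposition
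\ref{integral}. The factor with $j=r$ is $(-m_r)_q$. So the right-hand side of \eqref{rect} is
orthogonal to all $\phi_\m$ with $\m\subsetneq\bq$. As it lies in $\cB^q$ and equals $1$ at the
origin, it is $\Phi_\bq$.
\end{proof}

The set $\Lambda$ contains, along with $\m$, all $\n\subseteq\m$. So with $D_\m=\|\Phi_\m\|^{-2}$
the lemma gives
\begin{equation}\label{support}
S^m_\nu(-y,0)=\sum_{\m\in\Lambda}D_\m\Phi_\m(-y)=\sum_{\m\in\Lambda}s_\m K_\m(y),
\qquad s_\m>0\ \text{ for all }\m\in\Lambda .
\end{equation}
We put $s_\m=0$ for $\m\notin\Lambda$. For $m=1$ this polynomial is constant. For $m=2$ it is
affine in $y_1+\dots+y_r$, and can trivially be read as a terminating series with upper parameters
$-1$ and $\theta$. We therefore take $m\ge3$.

\begin{theorem}\label{sharp}
Let $r\ge2$ and $m\ge3$. There exist $c,s,\alpha,\beta,\gamma\in\CC$ such that
$$ N^m_\nu(z,0)=c\,h(z,z)^s\,\FKo{\alpha,\beta}\gamma z $$
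if and only if $m\ge rq+1$.
\end{theorem}

\begin{proof}
Sufficiency is Theorem \ref{stable}. Suppose that such constants exist and that $n:=m-1$ satisfies
$2\le n\le rq-1$.

\smallskip
\emph{Step 1: removing the power of $h$.} By \eqref{reduce} and \eqref{euler}, after renaming the
constants,
$$ S^m_\nu(-y,0)=c\,(1-y)^s\,\FK{\alpha,\beta}\gamma y $$
near $y=0$, and $c>0$. Put $y=(y_1,0,\dots,0)$. By \eqref{support}, the left-hand side becomes a
polynomial $H(y_1)$ with $H(1)>0$. The function $(1-y_1)^{-s}H(y_1)$ solves the Gauss
hypergeometric equation, whose exponents at $1$ are $0$ and $\gamma-\alpha-\beta$. So $s=0$ or
$s=\alpha+\beta-\gamma$, and the second formula in \eqref{euler} reduces the latter case to the
former. We may thus assume that
\begin{equation}\label{hyp}
s_\m=c\,\frac{(\alpha)_\m(\beta)_\m}{(\gamma)_\m}\qquad\text{for all }\m .
\end{equation}

\smallskip
\emph{Step 2: the support.} The Pochhammer symbols are products over the boxes of the diagram of
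$\m$. So \eqref{hyp} implies that $\Lambda$ is closed under unions of diagrams. Hence $\Lambda$ has
only one element with $|\m|=n$. Two candidates are $(q,\dots,q,j,0,\dots,0)$, $0\le j<q$, and the
signature with $m_1-m_r\le1$. They are different if $q\ge2$ and $2\le n\le rq-2$. So either $q\ge2$
and $n=rq-1$, or $q=1$.

\smallskip
\emph{Step 3: the case $q\ge2$, $n=rq-1$.} Now $\Lambda$ consists of all $\m\subsetneq\bq$. Put
$\beta_0=p+q-\nu<0$. By \eqref{Sform}, \eqref{rect} and \eqref{support}, $s_\m=f_\m-g_\m$, where
$$ f_\m=\delta_qc_{\nu-q}\frac{(-q)_\m(\beta_0)_\m}{(p)_\m},\qquad
 g_\m=D_\bq\frac{(-q)_\m(\beta_0-\qo)_\m}{(p-\qo)_\m}. $$
Any product over boxes satisfies $f_{(1)}f_{(2,1)}=f_{(2)}f_{(1,1)}$. Using this for $f$ and $g$,
$$ s_{(1)}s_{(2,1)}-s_{(2)}s_{(1,1)}
 =-f_{(1)}g_{(1)}\Big(\frac{f_{(2)}}{f_{(1)}}-\frac{g_{(2)}}{g_{(1)}}\Big)
 \Big(\frac{f_{(1,1)}}{f_{(1)}}-\frac{g_{(1,1)}}{g_{(1)}}\Big). $$
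Here $f_{(1)}g_{(1)}\ne0$. The two brackets are the values at $\xi=1$ and $\xi=-\theta$ of
$$ (\xi-q)\Big(\frac{\beta_0+\xi}{p+\xi}-\frac{\beta_0-\qo+\xi}{p-\qo+\xi}\Big), $$
and they are nonzero because $q\ge2$ and $\beta_0\ne p$. But by \eqref{hyp} the left-hand side
vanishes, a contradiction.

\smallskip
\emph{Step 4: the case $q=1$, $2\le n<r$.} Now $\Lambda$ consists of the columns $(1^j)$, $j\le n$.
Since $(2)$ and $(1^{n+1})$ are not in $\Lambda$, \eqref{hyp} forces $\alpha=-1$ and
$\beta=n\theta$, up to order. Put
$$ A=\frac{\nu-p}\theta-1,\qquad B=\frac{b+1}\theta+r-1,\qquad C=\frac{\nu-p-1}\theta,\qquad
 P=\frac p\theta . $$
Then $A>-1$, $B>r-1$, $C>0$, $A-C=\frac1\theta-1$ and $P=A+B+r-C$. Define
$$ u_j(k)=\prod_{i=0}^{j-1}(k-i)(k+A+i),\qquad v_j(k)=\prod_{i=0}^{j-1}(k-i)(k+A+1+i). $$
The polynomial $\binom rj\phi_{(1^j)}$ is the $j$-th elementary symmetric function. We have
$E_{(1^j)}=-\theta j(j+A)$ and $\ell_j((1^j))=\theta j(B-j+1)$. Solving \eqref{rec} and using
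\eqref{support}, we find for $0\le l\le r$
$$ S^{l+1}_\nu(-y,0)=\sum_j\frac{M_j(l)\,\phi_{(1^j)}(y)}{j!\,B(B-1)\cdots(B-j+1)},\qquad
 M_j(l):=\sum_{k=0}^lD_{(1^k)}u_j(k). $$
On the other hand, \eqref{binom} gives
$$ \FK{-1,\beta}\gamma y=\sum_j(-1)^j\binom rj\frac{(\beta)_{(1^j)}}{(\gamma)_{(1^j)}}\,
 \phi_{(1^j)}(y). $$
Comparing coefficients, first in \eqref{Sform} and then in \eqref{hyp} with $\gamma=-\theta G$,
we obtain
\begin{align}
(P-j)\,M_{j+1}(r)&=(r-j)(B-j)(C+j)\,M_j(r),&&0\le j<r,\label{Mr}\\
(G+j)\,M_{j+1}(n)&=(r-j)(B-j)(n-j)\,M_j(n),&&0\le j\le n.\label{Mn}
\end{align}
As $M_j(n)>0$ for $j\le n$, the case $j=0$ of \eqref{Mn} shows that $G>0$.

We now use a telescoping sum of the kind familiar from Racah weights. Let
$$ R_j(k)=(r-j)(B-j)(C+j)\,u_j(k)-(P-j)\,u_{j+1}(k). $$
Set $\widetilde D_0=1$, $W_0=rBC$ and, for $1\le k\le r$,
\begin{align*}
\widetilde D_k&=\frac{(2k+A)\,W_{k-1}}{k(k+A+r)(k+A+B)(k+A-C)},\\
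W_k&=\frac{(k+A)(r-k)(B-k)(C+k)}{2k+A}\,\widetilde D_k .
\end{align*}
Then $W_k>0$ for $k<r$, and $W_r=0$. We have the polynomial identity
\begin{multline*}
(k+A+j)(r-k)(B-k)(C+k)-(k-j)(k+A+r)(k+A+B)(k+A-C)\\
=(2k+A)\big[(r-j)(B-j)(C+j)-(P-j)(k-j)(k+A+j)\big].
\end{multline*}
Indeed, both sides have degree $\le3$ in $k$, change sign under $k\mapsto-A-k$, have the same
coefficient of $k^3$, and agree at $k=j$. Multiplying by $\widetilde D_ku_j(k)/(2k+A)$ gives
$$ \widetilde D_kR_j(k)=W_kv_j(k)-W_{k-1}v_j(k-1),\qquad 1\le k\le r. $$
Also $\widetilde D_0R_j(0)=W_0v_j(0)$. Hence
\begin{equation}\label{tele}
\sum_{k=0}^l\widetilde D_kR_j(k)=W_l\,v_j(l),\qquad 0\le l\le r .
\end{equation}
For $l=r$ this says that the sums $\sum_{k\le r}\widetilde D_ku_j(k)$ satisfy the recursion
\eqref{Mr}, in which $P-j>0$. So they are proportional to the $M_j(r)$, $0\le j\le r$. The matrix
$(u_j(k))_{j,k=0}^r$ is triangular and invertible, and therefore $D_{(1^k)}=D_0\widetilde D_k$.

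Now take $l=n$ in \eqref{tele} and insert \eqref{Mn}. For $j=0,1,2$ we get
$$ \frac{(r-j)(B-j)M_j(n)}{G+j}\,\lambda(j)=D_0W_nv_j(n),\qquad
 \lambda(j):=(C+j)(G+j)-(P-j)(n-j). $$
So $\lambda(0),\lambda(1),\lambda(2)$ are positive and, by \eqref{Mn} once more,
$$ \frac{\lambda(j+1)}{\lambda(j)}=\frac{(n+A+1+j)(G+j+1)}{(r-j-1)(B-j-1)},\qquad j=0,1. $$
The right-hand side increases strictly with $j$, so $\lambda(0)\lambda(2)>\lambda(1)^2$. But
$\lambda$ is an affine function of $j$, so $\lambda(0)\lambda(2)\le\lambda(1)^2$. This contradiction
completes the proof.
\end{proof}

The invariantly polyanalytic kernels of \cite{EYZ} satisfy
$P^m_\nu(z,0)=h(z,z)^{m-1}N^m_{\nu+2m-2}(z,0)$. For $\nu>p-1$ we have $q(\nu+2m-2)\ge m-1$.
So if $r\ge2$, $m\ge3$ and $\nu>p-1$, they never have the form considered in Theorem \ref{sharp}.
In higher rank it is thus to the spaces $\cT^q_\nu$ that the formula of \cite{You} extends.

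Allowing several series, of arbitrary orders, does not give a formula of bounded length either.

\begin{theorem}\label{length}
Let $r\ge2$, $1\le m\le rq+1$ and $\Delta=\min_{1\le s<r}|m-1-sq|$. Suppose that $S^m_\nu(x,0)$ is,
as a formal power series, the sum of $J$ series of the form
$$ c\;{}_k\mathcal F_l\Big(\begin{matrix}\alpha_1,\dots,\alpha_k\\
 \gamma_1,\dots,\gamma_l\end{matrix}\Big|ux\Big), $$
where $k$, $l$ and the constants $c,u,\alpha_i,\gamma_i\in\CC$ may vary from term to term. Then
$$ J\ge1+\Big\lfloor\frac{q-\Delta}2\Big\rfloor . $$
In particular, $J\ge\lceil m/2\rceil$ if $m\le q+1$.
\end{theorem}

\begin{proof}
Choose $s$ attaining the minimum and put $n'=m-1-(s-1)q$. Then $|n'-q|=\Delta\le q$. The interval
$\lceil n'/2\rceil\le i\le\min(q,n')$ contains $1+\lfloor(q-\Delta)/2\rfloor$ integers. For $i,i'$
in it, consider the signature
$$ \m(i,i')=(\underbrace{q,\dots,q}_{s-1},\ i,\ n'-i',\ 0,\dots,0), $$
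which has $|\m(i,i')|=m-1+i-i'$. By \eqref{support}, $s_{\m(i,i')}\ne0$ if and only if $i\le i'$.
The square matrix $(s_{\m(i,i')})$ is therefore invertible. In each of the $J$ series, however,
the coefficient of $K_\m(-x)$ has the form $\prod_jg_j(m_j)$. So each series contributes a matrix
of rank at most one.
\end{proof}

\begin{remark}
For $m=rq$, Step 3 above writes $S^m_\nu(x,0)$ as the difference of two functions
${}_2\mathcal F_1$. For the other orders below the stable range we have no formula shorter than
\eqref{support}. Theorems \ref{sharp} and \ref{length} exclude only formulas of the types stated
in them.
\end{remark}

\section{Compact Hermitian symmetric spaces}
On the compact dual of $\Omega$, with the line bundle of parameter $\nu\in\NN$, the nearly
holomorphic kernels are reduced in \cite[Section 6]{EYZ} to the kernel $\hat S^m_\nu$ of the
symmetric polynomials of degree $<m$ in $L^2([0,1]^r,d\sigma_\nu)$. The kernel $Q^q_\nu$ of $\cB^q$
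in the same space is the subject of a second conjecture \cite[Remark 27]{EYZ}. That one needs no
correction, and $\nu$ need not be an integer.

\begin{theorem}
Let $\nu>-1$.

{\rm(a)} For every $q\in\NN$,
$$ Q^q_\nu(t,0)=\frac{\gom(p+q)\gom(p+q+\nu)\gom(\qo)}{\pi^d\gom(p)\gom(q+\qo)\gom(q+\qo+\nu)}\;
 \FK{-q,\ \nu+p+q}pt . $$

{\rm(b)} If $r\ge2$, then $\hat S^m_\nu(t,0)$ is not a sum of fewer than $\lceil m/2\rceil$ series
of the form in Theorem \ref{length}.
\end{theorem}

\begin{proof}
Part (a) is Theorem \ref{cube} with $\kappa=\nu$, since $p-\frac dr=\qo$. For (b), expand
$\hat S^m_\nu(t,0)$ in the Jacobi polynomials with $|\m|<m$. By the case $I_-$ in the proof of
Lemma \ref{jacobi}, none of them vanishes at $0$. So the coefficient of $K_\m$ in
$\hat S^m_\nu(t,0)$ is nonzero for $|\m|=m-1$ and zero for $|\m|\ge m$. The proof of Theorem
\ref{length}, with $s=1$ and $q=m-1$, again gives a triangular matrix with nonzero diagonal, of
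size $\lceil m/2\rceil$.
\end{proof}

\end{document}
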